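\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Persistence of fractal and Wada basins in ultrarelativistic chaotic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exit basins of the relativistic H\'enon-Heiles system appear to become simpler as the
ratio $\beta=v/c$ grows. Earlier work suggested that the Wada property is lost for
$\beta>0.625$, and predicted that the uncertainty dimension vanishes and the decay rate
diverges as $\beta\to1$. Here we prove that none of these three things happens. On every
Lipschitz curve of initial conditions that has energy at least $1/3$ and meets two basins, the
basin boundary has Hausdorff dimension at least $\alpha_0$, where $\alpha_0>0$ is an absolute
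constant. The uncertain fraction and the basin entropy at resolution $\varepsilon$ are bounded
below by multiples of $\varepsilon^{1-\alpha_0}$. The decay rate tends to zero, at least as
fast as $(1-\beta)^{1/6}$. Moreover, for every $\beta\ge0.625$, any path of initial conditions
that meets two basins also meets the third. The proofs are analytical and do not assume
hyperbolicity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\textit{Chaotic scattering} takes place when a particle interacts with a potential for a finite
time and its final state depends sensitively on the initial one. If the potential has several
exits, this sensitivity is described by the exit basins and by three of their characteristics:
the uncertainty dimension~\cite{GMOY,LFO}, the Wada property~\cite{KY,Poon} and the basin
entropy~\cite{Daza}. The H\'enon-Heiles system~\cite{HH} is the standard example. In the
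Newtonian case its Wada basins were found numerically in Ref.~\cite{AVS}. Rigorous results on
its chaotic orbits, and on those of its high-energy limit, the monkey saddle, go back to Rod,
Churchill and Pecelli~\cite{Rod,CPR}. More recently, infinitely many homoclinic or heteroclinic
orbits were obtained slightly above the escape energy~\cite{dPKSS}.

The relativistic system has been explored mostly by simulation. Bernal, Seoane and
Sanju\'an~\cite{BSS} fixed the initial speed $v=0.583$ and varied $\beta=v/c$. They observed a
crossover in the uncertainty dimension $\alpha$ at $\beta\approx0.625$, and reported visual
indications that the Wada property disappears beyond it. From a Cantor set model they also
concluded that the decay rate diverges and $\alpha\to0$ as $\beta\to1$. Later studies have
treated changes of reference frame~\cite{Fer20}, decay laws~\cite{Fer21} and the fraction of
trapped orbits~\cite{Blesa}. We know of no published proof concerning the exit basins in the
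ultrarelativistic limit.

In the present work we prove that $\alpha$ stays above a positive constant as $\beta\to1$, that
the decay rate tends to zero, and that the Wada property holds in the whole range
$0.625\le\beta<1$. The results apply to arbitrary curves of initial conditions, with no
transversality hypothesis. The main difficulty for $\alpha$ is that the limiting equations are
singular wherever the particle comes to rest. We therefore construct a Cantor set of orbits
that time reversal keeps away from rest. The coding of orbits by their oscillations in the exit
channels follows Conley~\cite{Conley} and Rod~\cite{Rod}, and our counting of crossings of
symmetry axes is analogous to the use of syzygies in the three-body problem~\cite{MMV}.

The plan of the paper is the following. Section~\ref{sec:model} presents the model and three
basic lemmas. The uncertainty dimension and the decay rate are bounded in
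Sec.~\ref{sec:dim}. The Wada property is proved in Sec.~\ref{sec:wada}, and the basin entropy
is treated in Sec.~\ref{sec:entropy}. Section~\ref{sec:concl} contains the conclusions.

\section{Model description}\label{sec:model}

We take unit mass and write $\mathbf q=(x,y)$ and $b=1/c^2$. After subtracting the rest energy,
the Hamiltonian is $H=c^2(\gamma-1)+V$, where $\gamma=\sqrt{1+b|\mathbf p|^2}$ and
\begin{equation}
V=U(y)+(y+\tfrac12)x^2,\qquad U(y)=\tfrac12y^2-\tfrac13y^3 .
\end{equation}
The equations of motion are
\begin{equation}\label{eq:motion}
\dot{\mathbf q}=\mathbf p/\gamma,\qquad \dot p_x=-(1+2y)x,\qquad \dot p_y=y^2-y-x^2 .
\end{equation}
On the level $H=E$ we put $W=E-V\ge0$, so that
\begin{equation}
\gamma=1+bW,\qquad |\mathbf p|^2=F(W):=2W+bW^2 .
\end{equation}
The proper time $\tau$ is given by $d\tau=dt/\gamma$.

The family of Ref.~\cite{BSS} consists of the energy levels of a particle with speed $v=0.583$
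at the origin, that is,
\begin{equation}\label{eq:family}
b=\frac{\beta^2}{v^2},\qquad E=\frac{v^2}{h(1+h)},\qquad h=\sqrt{1-\beta^2}.
\end{equation}
Here $b<3$, and $b/E=h(1-h)(1+h)^2/v^4<5.5$. The energy increases with $\beta$ and diverges
like $(1-\beta)^{-1/2}$. At $\beta=0.625$ we have $E>0.244$ and $b>1.1$, and at $\beta=0.78$ we
have $E>1/3$. Hence every $\beta\ge0.625$ falls in one of three regimes:
\begin{center}
\begin{tabular}{lll}
(I) & $E\ge1/3$, & $0<b\le3$;\\
(II) & $0.3\le E<1/3$, & $1.1\le b\le5.5E$;\\
(III) & $0.244\le E<0.3$,\quad & $1.1\le b\le5.5E$.
\end{tabular}
\end{center}
We work in these regimes throughout, and set $\rho=(3E)^{1/3}$. A path of initial conditions is
always continuous, and $b$ is fixed along it. The energy may vary along a path in regime (I),
and is constant in (II) and (III).

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the unit vectors of polar angles $90^\circ$,
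$210^\circ$, $330^\circ$, which point to the three exits. Let $\ell_j$ be the axis spanned by
$\mathbf e_j$, and $\Sigma_j$ the open sector of half-angle $60^\circ$ around $\mathbf e_j$.
The system is reversible and symmetric under reflection in each $\ell_j$. An orbit contained in
an axis is called \textit{axial}. Any other orbit has nonzero normal momentum whenever it meets
an axis. In particular, an orbit that reaches the boundary of a sector from inside, even at the
origin, leaves the closed sector at once. The first exit time is therefore continuous, the
value $\infty$ being allowed.

For $y>0$, the inequality $V\le E$ gives
\begin{equation}\label{eq:neck}
(y+\tfrac12)(y^2-y-x^2)\ge\tfrac23y^3-\tfrac12y-E .
\end{equation}
Thus $\dot p_y>0$ and $\mathbf q\in\Sigma_1$ whenever $y\ge2\rho$. The open set
$R_1=\{y>2\rho,\ p_y>0\}$ is forward invariant, and $y\to\infty$ in it. Define $R_2,R_3$ by
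symmetry. The \textit{exit basin} $B_j$ is the open set of states whose orbits enter $R_j$.
Axial orbits escape, and orbits that do not escape are bounded in forward time. As in
Ref.~\cite{BSS}, a point of a set of initial conditions is a \textit{boundary point} if each of
its neighborhoods in that set meets two basins. It is a \textit{Wada point} if each meets all
three.

We use two monotonicity properties. In polar coordinates $(r,\theta)$, the angular momentum
$L=xp_y-yp_x$ obeys
\begin{equation}\label{eq:torque}
\dot L=-r^3\cos3\theta ,
\end{equation}
so inside each sector the torque points toward its axis. In $\Sigma_1$, the \textit{phase}
$\Phi$, defined by $(x,p_x)\propto(\sin\Phi,\cos\Phi)$, obeys
\begin{equation}\label{eq:phase}
\dot\Phi=\gamma^{-1}\cos^2\Phi+(1+2y)\sin^2\Phi>0 .
\end{equation}
The phase in the other sectors is defined by symmetry.

\begin{lemma}\label{lem:sector}
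A nonaxial orbit that enters $\Sigma_j$ meets $\ell_j$ before it leaves $\Sigma_j$. If it stays
in $\Sigma_j$ forever, it meets $\ell_j$ infinitely often.
\end{lemma}

\pf At the entry, $L$ is zero or turns the orbit toward $\ell_j$. By Eq.~(\ref{eq:torque}),
$|L|$ then grows until $\ell_j$ is reached, so the orbit cannot leave earlier. Now suppose that
the orbit stays in $\Sigma_1$. If it is bounded, Eq.~(\ref{eq:phase}) gives $\Phi\to\infty$.
Otherwise $y$ eventually increases to infinity, with $\dot y<c$ and $\gamma\le by^3$. If $x$
had no more zeros, $S=-cp_x/(xy^2)$ would satisfy $y\,dS/dy\ge(S-1)^2+1$. It would then blow up
at finite $y$, which is impossible. \eop

The next lemma shows that orbits through the origin escape at once in a wide range of
directions. In regimes (I) and (II) we set $\phi_0=30^\circ$. In regime (III) we set
$\phi_0=30^\circ-\psi_0$, where the small angle $\psi_0$ is defined by
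\begin{equation}\label{eq:psi0}
F(E)\sin\psi_0\cos\psi_0=0.058 .
\end{equation}
There $0.5534<F(E)\le0.7485$, so $4.4^\circ<\psi_0<6.05^\circ$. Moreover,
$F(E)\sin^2(30^\circ\pm\psi_0)=F(E)/4+0.029(\tan\psi_0\pm\sqrt3)$, which gives
\begin{equation}\label{eq:sines}
F(E)\sin^2(30^\circ-\psi_0)\le\tfrac14F(E)-0.0471,\qquad
F(E)\sin^2(30^\circ+\psi_0)\le\tfrac14F(E)+0.0534 .
\end{equation}
A vector is called \textit{direct} for Exit $j$ if its angle with $\mathbf e_j$ is at most
$\phi_0$.

\begin{lemma}\label{lem:direct}
An orbit that leaves the origin with momentum direct for Exit $j$ stays in $\Sigma_j$ and
belongs to $B_j$. Along it, $\mathbf p\cdot\mathbf e_j$ is bounded below by a positive constant
depending only on $E$ and $b$. In regime (I) this constant can be taken as $\sqrt{F(E/40)}$.
\end{lemma}

\pf Take $j=1$ and a launch angle $0\le\phi<60^\circ$ from the $y$ axis toward $x>0$. The case
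$\phi=0$ is axial and is covered by the same bounds. While $p_y>0$ we use $y$ as independent
variable, and put $W_0=E-U(y)$ and $D=F(W_0)-p_y^2$. Equation~(\ref{eq:motion}) gives
\[
\frac{dD}{dy}=x^2\left[2\gamma-b(1+2y)U'\right]
\le x^2\left[2+b\left(2E-y-2y^2+\tfrac83y^3\right)\right].
\]
The brackets are positive because $(1+2y)U'<0.53$. By Eq.~(\ref{eq:torque}),
$x\le y\tan\phi$ until $x$ returns to zero. Until then, for $y\le y_1$,
\begin{equation}\label{eq:Dbar}
D\le\bar D:=F(E)\sin^2\phi+\tan^2\phi\int_0^{y_1}
y^2\left[2+b\left(2E-y-2y^2+\tfrac83y^3\right)\right]dy .
\end{equation}
Suppose that this bound yields $p_y^2\ge m>0$ on $[0,y_1]$. Then $y_1$ is reached within proper
time $y_1/\sqrt m$. Since $d^2x/d\tau^2=-\gamma(1+2y)x$, Sturm comparison shows that $x$ does
not return to zero earlier, provided that
\begin{equation}\label{eq:sturm}
y_1^2(1+2y_1)\max\gamma<\pi^2m .
\end{equation}

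Beyond $y_1$ we use a barrier. Write $W_A=W_0-(y+\frac12)A$, and define $A(y)\ge x^2$ by
$p_y^2=F(W_A)$ with $W_A>0$. Differentiation gives
\[
(y+\tfrac12)\frac{dA}{dy}=(A-x^2)\left[\frac{b(y+\frac12)(U'+x^2)}{1+bW_A}-1\right].
\]
Suppose that a constant $A_0$ satisfies, for all $y\ge y_1$,
\begin{equation}\label{eq:barrier}
\inf W_{A_0}>0,\qquad \tfrac12y+y^2-\tfrac43y^3+(2y+1)A_0<E+1/b .
\end{equation}
The second inequality makes the bracket negative when $A$ is below or near $A_0$. Hence
$A(y_1)\le A_0$ implies $x^2\le A_0$ and $p_y^2\ge F(W_{A_0})$ for all $y\ge y_1$. This proves
the lemma if also $A_0<3y_1^2$, as will be the case below.

\textit{Regime (I).} Take $y_1=\rho/2$ and $A_0=\rho^3/[5(1+\rho)]$, so that
$(y_1+\frac12)A_0=0.3E$. On $[0,y_1]$ we have $3E/4\le W_0\le9E/8$. For $\phi\le30^\circ$,
\[
\bar D\le\tfrac7{12}E+\tfrac{17}{48}bE^2\le0.6E+0.36bE^2\le F(W_0)-F(W_0-0.3E).
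\]
Thus $A(y_1)\le A_0$ and we may take $m=F(0.45E)$. The left side of Eq.~(\ref{eq:sturm}) is
then at most $8.4m$. To verify Eq.~(\ref{eq:barrier}) with $W_{A_0}\ge E/40$, put $\mu=1/\rho$
and $Y=y/\rho\ge\frac12$. It suffices to show that
\[
\tfrac12\mu Y^2-\tfrac13Y^3+\frac{2Y+\mu}{10(1+\mu)}\le\frac{13}{40},\qquad
\tfrac12\mu^2Y+\mu Y^2-\tfrac43Y^3+\frac{2Y+\mu}{5(1+\mu)}<\frac{1+\mu^3}3 .
\]
The fraction $(2Y+\mu)/(1+\mu)$ is convex in $\mu\in[0,1]$. The first left side is below $0.06$
at $\mu=0$ and below $0.322$ at $\mu=1$, which proves the first inequality. The second left
side is below $0.04$ and $0.63$ at these values. It is therefore at most
$0.04+0.59\mu-\mu(1-\mu)/4$, and
\[
0.04+0.59\mu-\tfrac14\mu(1-\mu)<\tfrac13(1-\mu+2\mu^2)\le\tfrac13(1+\mu^3),
\]
the first step being a quadratic inequality with negative discriminant.

\textit{Regimes (II) and (III).} Take $y_1=\frac12$ and $A_0=\frac9{14}(E-\frac16)$. Since
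$U+A_0y\le\frac16+A_0+\frac12A_0^2$ for $y\ge0$, we get
$W_{A_0}\ge E-\frac16-\frac32A_0-\frac12A_0^2>0$. The second condition in
Eq.~(\ref{eq:barrier}) holds because its left side is below $0.65$ and $E+1/b>0.78$.
Equation~(\ref{eq:Dbar}) gives
\begin{equation}\label{eq:Dhalf}
\bar D\le F(E)\sin^2\phi+\tfrac1{12}\left[1+b(E-\tfrac14)\right]\tan^2\phi ,
\end{equation}
and Eq.~(\ref{eq:sturm}) holds whenever $m\ge0.11$, since $\gamma<1.62$. We need
$\bar D\le F(E)/4+M$, where
\[
M=F(E-\tfrac1{12})-F(E-\tfrac1{12}-A_0)-\tfrac14F(E)
=\tfrac{11E-3}{14}+b\left[A_0(2E-\tfrac16-A_0)-\tfrac14E^2\right].
\]
By Eqs.~(\ref{eq:sines}) and (\ref{eq:Dhalf}), it suffices that
\[
M\ge\tfrac1{36}\left[1+b(E-\tfrac14)\right]\ \text{in (II)},\qquad
M\ge-0.0471+\tfrac1{48}\left[1+b(E-\tfrac14)\right]\ \text{in (III)}.
\]
As $\partial M/\partial E>b/10$, only the lowest energies need checking. At $E=0.3$ we have
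$M\ge0.0214+0.00729b$, which suffices for $b\ge1.1$. At $E=0.244$ we have
$M\ge-0.0226-0.0014b$, which suffices for $b\le1.65$. Finally, we may take
$m=F(E-\frac1{12}-A_0)>0.2$. \eop

The third lemma finds arbitrarily long stays in a sector on any path that joins two basins. We
refer to an orbit of the path by its parameter $\sigma\in[0,1]$.

\begin{lemma}\label{lem:long}
Suppose that a path meets $B_j$ and another basin. There are a time $t_0$ and a parameter
interval $J$, with an excluded endpoint $\sigma_*$, with the following properties. The orbits
of $J$ are nonaxial, lie in $\Sigma_j\setminus\ell_j$ at time $t_0$, and next leave $\Sigma_j$
at a finite time $T(\sigma)$. This time and the phase $\Phi(\sigma)$ at this time are
continuous and tend to infinity as $\sigma\to\sigma_*$. No orbit of $J$ is at the origin at a
time $t\ge T(\sigma)$ with $-\mathbf p$ direct for Exit $j$.
\end{lemma}

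\pf Take $j=1$, and let $\mathcal C$ be the set of parameters whose orbits eventually stay in
$\Sigma_1$. Call $\sigma\in\mathcal C$ stable if all nearby orbits stay in $\Sigma_1$ after a
common time. Suppose that all points of $\mathcal C$ are stable. Then $\mathcal C$ is open,
nonempty and not all of $[0,1]$, so one of its components has an endpoint
$\sigma_0\notin\mathcal C$. The orbit $\sigma_0$ does not escape, because basins are open, and
so it is nonaxial. Choose a time at which it is off the axes. Near $\sigma_0$ in the component,
the numbers of later crossings of $\ell_2$ and $\ell_3$ are finite and locally constant, hence
constant. The orbit $\sigma_0$ therefore crosses these axes finitely often. By
Lemma~\ref{lem:sector} it eventually stays in $\Sigma_1$, a contradiction.

Thus some $\hat\sigma\in\mathcal C$ is not stable. Let its orbit stay in $\Sigma_1$ for
$t\ge t_0$. Start from a nearby parameter with finite $T$ and move toward $\hat\sigma$, up to
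the first parameter $\sigma_*$ with $T=\infty$. The orbit $\sigma_*$ does not escape, since
otherwise $T=\infty$ nearby. It is therefore bounded and nonaxial, and its phase tends to
infinity. By continuity, so do $T(\sigma)$ and $\Phi(\sigma)$. After adjusting $t_0$, we take
for $J$ a short interval ending at $\sigma_*$. Suppose that the last assertion failed
arbitrarily near $\sigma_*$. Lemma~\ref{lem:direct} in reversed time would then give
$p_y\le-\mathrm{const}<0$ for all times on the bounded orbit $\sigma_*$, which is
impossible. \eop

\section{Uncertainty dimension}\label{sec:dim}

An initial condition has four possible outcomes: the three exits and no escape. For a path
$\zeta(\sigma)$, let $f(\varepsilon)$ be the measure of the set of $\sigma$ for which
$\zeta(\sigma)$ and $\zeta(\sigma+\varepsilon)$ have different outcomes. The uncertainty
algorithm extracts $\alpha$ from the law
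$f(\varepsilon)\sim\varepsilon^{1-\alpha}$~\cite{GMOY}. Our main result is the following.

\begin{theorem}\label{thm:dim}
There are absolute constants $\alpha_0>0$ and $\Lambda<\infty$ with the following property. Let
$0<b\le3$, and let $\zeta$ be a Lipschitz path in $\{H\ge1/3\}$ that meets two basins. Then:
\begin{enumerate}
\item[(a)] The boundary points of the path form a set of Hausdorff dimension at least
$\alpha_0$.
\item[(b)] $f(\varepsilon)\ge C\varepsilon^{1-\alpha_0}$ for all small $\varepsilon$.
\item[(c)] If the energy is constant on the path, the fraction of orbits that lie in the
triangle $\{\mathbf q\cdot\mathbf e_j\le3\rho,\ j=1,2,3\}$ at time $t$ is at least
$Ce^{-\Lambda ct/\rho}$ for all large $t$.
\end{enumerate}
Only the constant $C>0$ depends on $b$ and on the path.
\end{theorem}

In the family~(\ref{eq:family}) this gives $\alpha\ge\alpha_0$ for all $\beta\ge0.78$. The
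decay rate is at most $\Lambda c/\rho=O((1-\beta)^{1/6})$, the scattering region being scaled
with $\rho$ so as to contain the bounded orbits. The circle of launch directions at the origin
is always an admissible path, since it contains the three axial orbits. The scattering
functions of Ref.~\cite{BSS} are described as launched from $y=1$. If the speed $v$ is imposed
there, then $H\ge\frac16+\frac12v^2>\frac13$, and the theorem applies for every
$\beta\in(0,1)$.

We first construct a binary tree of parameter intervals. Let $\{i,j,k\}=\{1,2,3\}$. A closed
interval is a \textit{bridge} from $\Sigma_i$ to $\Sigma_j$ if it carries a continuous marked
time with two properties. At that time, each interior orbit passes from $\Sigma_i$ to
$\Sigma_j$ away from the origin. The two end orbits are then at the origin, one with momentum
less than $30^\circ$ from $\mathbf e_j$ and the other less than $30^\circ$ from $\mathbf e_k$.
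In regimes (I) and (II) the ends belong to $B_j$ and $B_k$, by Lemma~\ref{lem:direct}.

\begin{lemma}\label{lem:bridge}
In regimes (I) and (II), every path that meets two basins contains a bridge. The interior of a
bridge from $\Sigma_i$ to $\Sigma_j$ contains two disjoint bridges from $\Sigma_j$ to
$\Sigma_k$. Their marked time is the next exit from $\Sigma_j$, and the phase grows by less
than $6\pi$ during this stay in $\Sigma_j$.
\end{lemma}

\pf Consider a continuous family of orbits that leave $\Sigma_1$ with phase $\Phi(\sigma)$. If
$\Phi$ takes the values $2n\pi$ and $(2n+1)\pi$, there is an interval with these values at its
ends and strictly intermediate values inside. The interior orbits leave with $x>0$, so they
enter $\Sigma_3$. The end orbits leave through the origin, with opposite signs of $p_x$ and
with $-\mathbf p$ less than $60^\circ$ from $\mathbf e_1$. If $-\mathbf p$ is not direct for
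Exit 1 at either end, then $\mathbf p$ is less than $30^\circ$ from $\mathbf e_3$ at one end
and from $\mathbf e_2$ at the other. The interval is then a bridge from $\Sigma_1$ to
$\Sigma_3$. With Lemma~\ref{lem:long}, this proves the first assertion.

Now take a bridge from $\Sigma_2$ to $\Sigma_1$, and choose the phase at the entry in
$(-\pi,0)$. Near the end in $B_3$, the orbits enter close to the origin with $p_y<0<p_x$. They
leave $\Sigma_1$ almost immediately, with $\Phi<\pi/2$. Near the end in $B_1$, they move into
$\Sigma_1$ and follow the end orbit into $R_1$, so they never leave. Starting from the end in
$B_3$, let $\sigma_*$ be the first parameter whose orbit never leaves. As in
Lemma~\ref{lem:long}, $\Phi(\sigma)\to\infty$ as $\sigma\to\sigma_*$. Apply the preceding
paragraph with $n=1$ and $n=2$. At the new ends $-\mathbf p$ is not direct for Exit 1, since
otherwise the whole past of the orbit would lie in $\Sigma_1$. \eop

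Starting from any bridge, apply Lemma~\ref{lem:bridge} four times and fix one of the resulting
bridges, $I$. After $m$ more applications we have $2^m$ disjoint \textit{bridges of level $m$}
in $I$. Each of their orbits makes $m+4$ consecutive \textit{passages} through sectors, always
turning in the same sense. A passage begins on one side of its sector, away from the origin. It
ends on the other side, and only the last passage can end at the origin.

To estimate the passages uniformly in regime (I), we rescale each orbit according to its
energy:
\[
\mathbf Q=\frac{\mathbf q}\rho,\qquad \mathbf P=\frac{\mathbf p}{\sqrt{F(\rho^3)}},\qquad
s=\frac{\rho^2t}{\sqrt{F(\rho^3)}},\qquad \mu=\frac1\rho,\qquad
\kappa=\frac{b\rho^3}{2+b\rho^3}.
\]
With $\mathbf Q=(X,Y)$ and $V_\mu=\frac\mu2|\mathbf Q|^2+X^2Y-\frac13Y^3$, the equations become
\begin{equation}\label{eq:scaled}
\frac{d\mathbf Q}{ds}=\frac{\mathbf P}g,\qquad \frac{d\mathbf P}{ds}=-\nabla V_\mu,\qquad
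g=\sqrt{\tfrac14(1-\kappa)^2+\kappa|\mathbf P|^2}.
\end{equation}
The energy relation is $|\mathbf P|^2=(1-\kappa)\omega+\kappa\omega^2$, with
$\omega=\frac13-V_\mu\ge0$. The parameters $(\mu,\kappa)$ lie in the compact square $[0,1]^2$,
and $\beta\to1$ corresponds to $(\mu,\kappa)\to(0,1)$. The vector field is bounded on bounded
sets, and smooth except where $\kappa=1$ and $\mathbf P=0$.

\begin{lemma}\label{lem:uniform}
There are absolute constants $r_0,\delta,T_0>0$ such that, in regime (I):
\begin{enumerate}
\item[(a)] If $|\mathbf Q|\le r_0$ and the angle between $\mathbf P$ and $\mathbf e_j$ is at
most $30^\circ+r_0$, then $\mathbf P\cdot\mathbf e_j\ge1/200$ at all later times, and the state
is in $B_j$.
\item[(b)] Each passage from the fifth on lasts a scaled time at most $T_0$. Along it,
$|\mathbf P|\ge\delta$ and $\mathbf Q\cdot\mathbf e_j\le2$ for all $j$.
\end{enumerate}
\end{lemma}

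\pf (a) Take $j=1$. Compare with the orbit of the same energy that starts at the origin with
the nearest direct momentum. By Lemma~\ref{lem:direct}, that orbit stays in $\Sigma_1$ with
$P_Y\ge1/120$. It thus reaches $Y=3$ in uniformly bounded time, within a compact set near which
Eq.~(\ref{eq:scaled}) is uniformly Lipschitz. For small $r_0$, Gronwall's inequality makes the
given orbit follow it into $R_1$, where $P_Y$ increases.

(b) By Eq.~(\ref{eq:neck}), $\mathbf Q\cdot\mathbf e_j<2$ at both ends of a passage, and this
function has no local maximum above $2$. This proves the last bound, and gives a uniform upper
bound $g_1$ for $g$.

The first three passages make a full turn around the origin, during which no function
$\mathbf Q\cdot\mathbf e_j$ is monotone. Suppose that $|\mathbf Q|\le r_0$ at a later time. One
of $\pm\mathbf P$ is direct for some exit. By (a) in reversed time, it cannot be $-\mathbf P$.
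Hence
\begin{equation}\label{eq:after}
\mathbf P\cdot\mathbf e_j\ge1/200\quad\text{from then on, for some }j .
\end{equation}
The time spent in the disk $|\mathbf Q|\le r_0$ is therefore at most $400r_0g_1$. In $\Sigma_1$
the scaled phase grows at the rate $g^{-1}\cos^2\Phi+(\mu+2Y)\sin^2\Phi$. Outside the disk this
is at least $\min(1/g_1,r_0)$. As the phase grows by less than $6\pi$, every passage from the
fourth on lasts at most some $T_0$.

Suppose that no $\delta$ exists. Then there is a sequence of passages, each fifth or later on
its orbit, containing instants at which $\mathbf P\to0$. By Eq.~(\ref{eq:after}),
$|\mathbf Q|>r_0$ from the start of the preceding passage up to these instants. The orbits are
uniformly Lipschitz in $s$. Along a subsequence, the parameters converge and the two passages
converge uniformly. The limit is defined on an interval $[s_-,s_+]$, its second passage is
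$[0,s_+]$, and $\mathbf P(s_0)=0$ for some $s_0\in[0,s_+]$.

At a zero of $\mathbf P$ we have $V_\mu=1/3$. This is not a critical value, since the critical
values are $0$ and $\mu^3/6$. The zeros of $\mathbf P$ are thus isolated, and the limit solves
Eq.~(\ref{eq:scaled}) in integral form. Such solutions are unique, in both time directions,
even if $\kappa=1$. Indeed, let two of them have the same position and $\mathbf P=0$ at $s=0$,
and let $d(s)$ be the maximum of $|\mathbf Q_1-\mathbf Q_2|$ between $0$ and $s$. For small
$|s|$ we have $|\mathbf P_1|\ge k|s|$ with $k>0$, and
$|\mathbf P_1-\mathbf P_2|\le k'|s|d(s)$. The velocities $\mathbf P_i/|\mathbf P_i|$ then
differ by at most $2k'd(s)/k$. Hence $d(s)\le2k'|s|d(s)/k$, so $d=0$.

Uniqueness has two consequences. First, the limit is reversible about $s_0$, that is,
$\mathbf Q(s_0+s)=\mathbf Q(s_0-s)$ where both are defined. Second, if it meets an axis with
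zero normal momentum, it is contained in that axis. The latter is impossible, because
$\mathbf Q(s_-)$ and $\mathbf Q(0)$ are nonzero points of different axes. Therefore
$0<s_0<s_+$, and the limit lies in the open sector for $0<s<s_+$. Reversibility now forces
$s_+=2s_0$ and $\mathbf Q(s_+)=\mathbf Q(0)$. But $\mathbf Q(0)$ is a nonzero point of one side
of the sector, while $\mathbf Q(s_+)$ lies on the other side. This contradiction
proves (b). \eop

\noindent\textit{Proof of Theorem~\ref{thm:dim}.} Regard $\mu$ and $\kappa$ as additional
constant variables. Let $\Lambda$ bound the derivative of the vector field~(\ref{eq:scaled})
within distance $\delta/2$ of the compact set described in Lemma~\ref{lem:uniform}(b). We put
\begin{equation}
\alpha_0=\frac{\ln2}{\Lambda T_0}.
\end{equation}
Let $e$ be an end of a bridge of level $m\ge1$. The flow up to the marked time of $I$ and the
rescaling are Lipschitz near $\zeta(I)$, with constants independent of $e$ and $m$. After that
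time, the orbit $e$ stays in the compact set and reaches the origin with direct momentum within
scaled time $mT_0$. Gronwall's inequality and Lemma~\ref{lem:uniform}(a) give a constant
$C_1>0$ such that
\begin{equation}\label{eq:ball}
\text{all states with $H\ge\tfrac13$ within distance $C_1\,2^{-m/\alpha_0}$ of $\zeta(e)$
lie in one basin.}
\end{equation}
Since $\zeta$ is Lipschitz, each end of a bridge of level $m$ has a neighborhood of radius
$\varepsilon_m=C_2\,2^{-m/\alpha_0}$ contained in one basin. The basins at the two ends differ.

(a) A binary sequence $\mathbf n$ selects nested bridges. Their left ends increase to a limit
$\sigma(\mathbf n)$. A bridge leaving $\Sigma_i$ has no end in $B_i$, and $i$ runs cyclically
through $1,2,3$. Hence at least two basins contain infinitely many of these left ends, and
$\sigma(\mathbf n)$ is a boundary point. It is therefore at distance at least $\varepsilon_m$
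from the ends of its bridge of level $m$. If $\mathbf n$ and $\mathbf n'$ first differ at level
$m$, it follows that $|\sigma(\mathbf n)-\sigma(\mathbf n')|\ge\varepsilon_m$. The map
$\sigma(\mathbf n)\mapsto\sum_mn_m2^{-m}$ is thus H\"older with exponent $\alpha_0$ and onto
$[0,1]$. This proves (a).

(b) Let $\varepsilon_{m+1}<\varepsilon\le\varepsilon_m$, and consider a bridge of level $m$.
Every progression of step $\varepsilon$ across it starts in one basin and finishes in another,
so it contains an uncertain pair. The bridge thus contributes at least $\varepsilon$ to
$f(\varepsilon)$. Hence $f(\varepsilon)\ge2^m\varepsilon\ge C\varepsilon^{1-\alpha_0}$.

(c) The orbit $\sigma(\mathbf n)$ stays in the compact set forever. By Gronwall's inequality, a
parameter interval of length $Ce^{-\Lambda s}$ stays in the triangle up to scaled time $s$.
Finally, $F(\rho^3)\ge b\rho^6$ gives $s\le ct/\rho$. \eop

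\section{Exit basins description}\label{sec:wada}

We now turn to the Wada property, which holds in a strong form.

\begin{theorem}\label{thm:wada}
In regimes (I), (II) and (III), every path that meets two exit basins also meets the third. In
particular, this holds in the family~(\ref{eq:family}) for every $\beta\in[0.625,1)$.
\end{theorem}

It follows that every boundary point is a Wada point in any locally path connected set of
initial conditions, such as the energy level, a Poincar\'e section or a curve.

In regimes (I) and (II) the theorem follows from Lemma~\ref{lem:bridge}, because the ends of a
bridge and of one of its successors visit all three basins. In regime (III) some orbits through
the origin are not covered by Lemma~\ref{lem:direct} in either time direction, and a different
argument is needed. Let $O_\psi$ be the orbit that leaves the origin at $t=0$ with polar angle
$\psi$. For $\psi_0\le\psi\le30^\circ$, its reversed initial momentum is direct for Exit 2.

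\begin{lemma}\label{lem:return}
In regime (III) there is $\psi_*\in[\psi_0,30^\circ)$ with the following property. For
$\psi_*\le\psi<30^\circ$, the orbit $O_\psi$ first returns to $x=0$ with $y<0$. At that moment
$p_y<0$ if $\psi>\psi_*$, and $p_y=0$ if $\psi=\psi_*$.
\end{lemma}

\pf Call $\psi\in(0,30^\circ)$ \textit{low} if $O_\psi$ first returns to $x=0$ at a finite time
$T$, with $L<0$ on $(0,T]$ and $p_y(T)<0$. By Eq.~(\ref{eq:torque}), $L$ is negative and
decreasing until the orbit crosses $\ell_3$, and increasing while
$-90^\circ<\theta<-30^\circ$. So the low angles form an open set. The axial orbit
$O_{30^\circ}$ returns to the origin with momentum along $\mathbf e_2$. Nearby orbits cross
$\ell_3$ and then $\ell_1$ close to the origin with almost this momentum, so angles near
$30^\circ$ are low.

We show below that $\psi_0$ is not low. Let $(\psi_*,30^\circ)$ be the component of low angles
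adjacent to $30^\circ$, so that $\psi_*\ge\psi_0$. The polar angle of $O_{\psi_*}$ is
nonincreasing until its return, which is therefore finite by Lemma~\ref{lem:sector}. By
continuity, $L\le0$ up to the return and $p_y(T)\le0$. The return is not at the origin, since
an arrival there from $-90^\circ<\theta<-30^\circ$ has $p_y>0$. Hence $y(T)<0$ and $L(T)<0$. As
$\psi_*$ is not low, $p_y(T)=0$.

Suppose now that $\psi_0$ is low. The orbit $O_{\psi_0}$ and the $y$ axis enclose a region
$\mathcal R$, star shaped about the origin and traversed clockwise. Along the orbit,
$d(p_xp_y)=-\gamma(V_y\,dx+V_x\,dy)$, and this form vanishes on the $y$ axis. Green's formula
and Eq.~(\ref{eq:psi0}) give
\begin{equation}\label{eq:green}
(p_xp_y)(T)=0.058-\iint_{\mathcal R}K\,dx\,dy,\qquad K=-4\gamma y+b(V_x^2-V_y^2),
\end{equation}
with $\gamma=1+b(E-V)$. This is an integrated form of the classical Bertrand-Darboux
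separability condition. The left side is positive, and we shall show that the right side is
negative.

\textit{Step 1: the orbit crosses $\ell_3$ at $r>\frac12$.} Use the coordinate
$w=\mathbf q\cdot\mathbf e_3$ and the transverse coordinate $\xi\ge0$. They satisfy the
equations of $y$ and $x$, with launch angle $\phi=30^\circ+\psi_0$, and $\tan^2\phi<0.53$. Put
$d=E-0.244\in[0,0.056]$. Equations~(\ref{eq:sines}) and (\ref{eq:Dhalf}) give
\[
\bar D\le0.2196+0.5d+b(0.0147+0.181d)\le0.2394+0.88d .
\]
For $w\le\frac12$ we therefore have
\[
p_w^2\ge F(E-\tfrac1{12})-\bar D\ge0.1017+1.5d+b(0.0111+0.14d)\ge0.11+1.6d .
\]
So Eq.~(\ref{eq:sturm}) holds, and the orbit reaches $w=\frac12$ with $\xi>0$. We count proper
time from this moment, and call $u$ the value of $p_w$ there. At this moment
$p_\xi^2+2\xi^2\le\bar D$. Also $p_\xi/\xi\le p_w/w=2u$, since $\xi/w$ is decreasing.

As long as $w\ge\frac12$ and $\xi>0$, we have $d^2\xi/d\tau^2\le-2\xi$. Sturm comparison gives
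$\xi^2\le\bar D/2$, and shows that this stage ends by the time
\[
\tau_1=\frac1{\sqrt2}\left(\frac\pi2+\arctan\sqrt2u\right)<1.111+u .
\]
During this stage $d^2w/d\tau^2=-\gamma(w-w^2+\xi^2)$. When this is negative, $w<1.2$ and
$U(w)\ge\frac1{12}$, so $\gamma\le1+b(E-\frac1{12})\le1.216+2.54d$. Hence
\[
\frac{d^2w}{d\tau^2}\ge-(1.216+2.54d)(0.3697+0.44d)\ge-a,\qquad a:=0.45+1.6d ,
\]
and the stage cannot end at $w=\frac12$ before $\tau=2u/a$. Now $u^2\ge a-0.34$, and
\[
\sqrt{a-0.34}\,(2-a)>1.111a\qquad\text{for }0.45\le a\le0.54 .
\]
Indeed, this holds at both ends and the left side is concave. Thus $2u/a>\tau_1$, and $\xi$
vanishes while $w>\frac12$.

\textit{Step 2: $\mathcal R$ contains the rectangle
$\mathcal R_0=[0,x_1]\times[-\frac14,0]$, where $x_1=\sqrt3/4$.} On the initial arc with
$x\le x_1$ and $y\ge0$ we have $\gamma\le1.5$ and $1+2y\le1.092$. Then
$d(p_x^2)/dx=-2\gamma(1+2y)x$ gives $p_x^2\ge0.24$. Integrating $dL/dx\ge-\gamma x^3/p_x$, and
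then $d(y/x)/dx=L/(x^2p_x)$, we obtain
\[
\frac yx\ge\tan\psi_0-\frac{1.5\,x_1^3}{12\times0.24}>0.076-0.043>0 .
\]
So the orbit reaches $x=x_1$ with $y>0$.

In the set $\{0<x\le x_1,\ \theta\ge-30^\circ\}$ we have $\dot p_x<0$. If the orbit came back
to $x=x_1$ before crossing $\ell_3$, it would cross with $x\le x_1$, contrary to Step 1. At the
crossing, $y<-\frac14$. In the set $\{\theta\le-30^\circ,\ -\frac14\le y<0\}$ we have
$\dot p_y\ge|y|-2y^2>0$. If the orbit came back to $y=-\frac14$, it would have $p_y(T)\ge0$,
contrary to the hypothesis. The orbit therefore avoids the interior of $\mathcal R_0$, and
encloses it.

\textit{Step 3: $K\ge0$ on $\mathcal R\cap\{y\le0\}$.} Since $\nabla^2V=2$, the maximum
principle gives $V\le E$ on $\mathcal R$, so $\gamma\ge1$. Equation~(\ref{eq:neck}), applied at
the maximum of $w$ along the orbit, gives $w\le1.081$ on $\mathcal R$. For $y\le0$ we have
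$w\ge0$, and therefore
\[
r^2\le w^2+\frac{0.3-U(w)}{w+\frac12}\le1.31 .
\]
Put $z=-y$. As $b\le1.65$, it suffices to show that $2.42z+V_x^2-V_y^2\ge0$. If $z\ge0.6$, this
follows from $|\nabla V|^2=6V-2r^2+r^4\le1.21$. For $z\le0.6$ we write
\[
2.42z+V_x^2-V_y^2=h_0(z)-x^2\left[x^2-(1-2z+6z^2)\right],\qquad h_0=2.42z-(z+z^2)^2 .
\]
By concavity, $h_0\ge2z$ on $[0,\frac14]$ and $h_0\ge\frac12$ on $[\frac14,0.6]$. On the second
interval, $x^2\le1.25$ and $1-2z+6z^2\ge\frac78$, so the subtracted term is below $0.47$. On
the first interval, $1-2z+6z^2\ge\frac56$, and $V\le0.3$ gives $x^2(\frac12-z)\le0.3$. Only
$\frac56\le x^2\le1.2$ then needs checking, and there
\[
2z\ge1-0.6/x^2\ge x^2(x^2-\tfrac56).
\]
The last inequality compares a concave and a convex function of $x^2$, and holds at both ends.

\textit{Step 4: the integral.} On $\mathcal R_0$,
\[
K=4z+b\left[4Ez+x^2(1-4z+10z^2)-x^4-z^2-4z^3-\tfrac73z^4\right],
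\]
and therefore
\[
\iint_{\mathcal R_0}K\,dx\,dy=\frac{\sqrt3}{16}\left[\frac12+b\left(\frac E2-\frac1{960}\right)\right]>0.068 .
\]
The part of $\mathcal R$ with $y\ge0$ lies in the sector $0\le\theta\le\psi_0$, $r^2\le0.6$.
There $0\le V_y\le V_x$ and $\gamma\le1.5$, so $K\ge-6y$. This part contributes at least
$-2(1-\cos\psi_0)\,0.6^{3/2}>-0.006$. The right side of Eq.~(\ref{eq:green}) is thus below
$0.058-0.062<0$, a contradiction. \eop

\noindent\textit{Proof of Theorem~\ref{thm:wada} in regime (III).} Consider the section
$\{x=0,\ p_x<0\}$ with coordinates $(y,p_y)$, and put $p_0=\sqrt{F(E)}$. The first returns of
$O_\psi$, for $\psi_*\le\psi\le30^\circ$, form a simple arc $\Gamma$ from $(0,-p_0/2)$ to a
point $(y_*,0)$ with $y_*<0$. Let $\Gamma'$ be its image under $p_y\mapsto-p_y$. This map is
the reflection in $\ell_1$ composed with time reversal. The orbits of $\Gamma$ come from Exit 2,
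so $\Gamma'\subset B_3$. By Lemma~\ref{lem:return}, $\Gamma\cup\Gamma'$ and the segment
$J_0=\{y=0,\ |p_y|<p_0/2\}$ bound a Jordan domain $\Delta\subset\{y<0\}$. Let $\chi$ be equal
to $1$ on $\Delta$, to $\frac12$ on $J_0$, and to $0$ elsewhere.

By symmetry, we may suppose that the path meets $B_2$ and another basin, and must show that it
meets $B_3$. Take the interval $J$ of Lemma~\ref{lem:long} with $j=2$. Let $T_1<T_2$ be the
first two zeros of $x$ after $t_0$. Lemma~\ref{lem:sector} shows that $T_1$ is finite. Where
$T_2$ is finite it is continuous, and the state $Z(\sigma)$ at time $T_2$ lies on the section.
We have $Z(\sigma)\notin\Gamma$. Otherwise the orbit would be at the origin at time $T_1$ with
$-\mathbf p$ direct for Exit 2, which Lemma~\ref{lem:long} excludes. Suppose, for a
contradiction, that $Z$ also avoids $\Gamma'$.

Let $N_2$ and $N_3$ count the crossings of $\ell_2$ and $\ell_3$ during $(t_0,T_2]$, a crossing
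at $T_2$ having weight $\frac12$. We claim that
\[
\nu(\sigma)=N_2-N_3+2\chi(Z(\sigma))
\]
is locally constant where $T_2$ is finite. This is clear if $y(T_2)\ne0$. If $y(T_2)=0$, let
$\vartheta\in(90^\circ,270^\circ)$ be the polar angle of the momentum. It differs from
$150^\circ$ and $210^\circ$, because the orbit is nonaxial. For nearby parameters, writing
$y=y(T_2)$,
\[
N_2=\mathrm{const}+\tfrac12\,\mathrm{sgn}[y\sin(\vartheta-30^\circ)],\qquad
N_3=\mathrm{const}+\tfrac12\,\mathrm{sgn}[y\sin(\vartheta+30^\circ)] .
\]
If $Z\notin J_0$, the two signs agree and $\chi=0$ nearby. If $Z\in J_0$, then
$150^\circ<\vartheta<210^\circ$, so $N_2-N_3=\mathrm{const}+\mathrm{sgn}\,y$, while
$2\chi=1-\mathrm{sgn}\,y$. This proves the claim.

For all large $n$ there is $\sigma_n\in J$ with $\Phi(\sigma_n)=n\pi$. This orbit leaves
$\Sigma_2$ through the origin. For one parity of $n$, it does so with polar angle between
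$30^\circ$ and $90^\circ$. By Lemma~\ref{lem:sector}, the next axis it meets is then $\ell_1$,
with $y>0$. For these $n$ we have $N_3=1$, $\chi=0$ and $N_2=n+\mathrm{const}$, so
$\nu(\sigma_{n+2})\ne\nu(\sigma_n)$.

Consequently, moving from $\sigma_n$ to $\sigma_{n+2}$ we find a first parameter $\sigma'$ with
$T_2=\infty$. Its orbit remains in $x>0$ after $T_1$. By Lemma~\ref{lem:sector}, it eventually
stays in $\Sigma_3$ and crosses $\ell_3$ infinitely often. Hence $N_3\to\infty$ as
$\sigma\to\sigma'$. On the other hand, $N_2$ stays bounded. Up to time $T(\sigma)$ it is
controlled by the continuous function $\Phi(\sigma)$. There is no crossing of $\ell_2$ strictly
between $T$ and $T_1$. There are at most two between $T_1$ and $T_2$, because a crossing into
$\Sigma_1$ is followed by one of $\ell_1$. Thus $\nu\to-\infty$, although $\nu$ is constant on
$[\sigma_n,\sigma')$. This contradiction shows that $Z$ meets $\Gamma'\subset B_3$. \eop

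The proof finds the third basin among orbits that oscillate many times in an exit channel. This
suggests why a boundary may seem to separate only two basins at finite resolution.

\section{Basin entropy}\label{sec:entropy}

The basin entropy is the mean Gibbs entropy of the outcomes in boxes of size
$\varepsilon$~\cite{Daza}. Let $\Omega$ be a bounded convex open set of the plane that
parametrizes initial conditions. For the square of side $\varepsilon$ centered at $\mathbf u$,
let $\pi_i(\mathbf u)$ be the area fractions of the four outcomes. Averaging over the position
of the grid, we define
\begin{equation}
S_b(\varepsilon)=-\frac1{|\Omega|}\int\sum_i\pi_i\ln\pi_i\;d\mathbf u ,
\end{equation}
where the integral extends over the squares contained in $\Omega$.

\begin{theorem}\label{thm:entropy}
Let $0<b\le3$, and let $\Omega$ parametrize a Lipschitz family of states with $H\ge1/3$ that
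meets two basins. Then the basin boundary in $\Omega$ has Hausdorff dimension at least
$1+\alpha_0$, and $S_b(\varepsilon)\ge C\varepsilon^{1-\alpha_0}$ for all small $\varepsilon$,
with $C>0$ depending on the family.
\end{theorem}

\pf Choose a segment in $\Omega$ whose ends lie in different basins. The same holds for its
small parallel translates, and Theorem~\ref{thm:dim} applies to each of them. A planar Borel
set $\mathcal F$ meets almost every line of a given direction in a set of dimension at most
$\max(0,\dim\mathcal F-1)$; see Corollary 7.10 of Ref.~\cite{Falconer}. Applied to the basin
boundary, this proves the first assertion.

Fix one of the segments. By Eq.~(\ref{eq:ball}), for small $\varepsilon$ it contains at least
$C'\varepsilon^{-\alpha_0}$ disjoint bridges whose end squares each lie in a single basin.
Along such a bridge, one fraction $\pi_i$ goes from $1$ to $0$, with Lipschitz constant at most
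$\sqrt2/\varepsilon$. The integral of the entropy along the bridge is therefore at least
\[
\frac\varepsilon{\sqrt2}\int_0^1(-\eta\ln\eta)\,d\eta=\frac\varepsilon{4\sqrt2}.
\]
The segment thus contributes at least $C''\varepsilon^{1-\alpha_0}$ for
$\varepsilon\le\varepsilon_0$. By countable subadditivity, the same $C''$ and $\varepsilon_0$
serve for a set of segments of positive outer measure. Fubini's theorem completes the
proof. \eop

A smooth boundary would give $S_b=O(\varepsilon)$. Hence, for all $\beta\ge0.78$, the exponent
of the basin entropy stays a fixed distance away from its smooth value.

\section{Conclusions}\label{sec:concl}

We have studied the exit basins of the relativistic H\'enon-Heiles system beyond the crossover
reported in Ref.~\cite{BSS}. The Wada property holds for every $\beta\ge0.625$, on every curve
and section of initial conditions. For $\beta\ge0.78$, the uncertainty dimension is bounded
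below by a constant independent of $\beta$, with corresponding bounds for the uncertain
fraction and the basin entropy. The decay rate tends to zero as $\beta\to1$. The reason is that
the region of bounded motion grows like $E^{1/3}$ while the speed stays below $c$. In scaled
variables, a Cantor set of orbits survives with uniformly bounded passage times and stretching
rates.

Some questions remain open. The constant $\alpha_0$ comes from a compactness argument and is
not explicit, and we have not proved that $\alpha$ is monotone or has a limit. Our boundary
points are those between exit basins, so we do not exclude stability islands. Finally, the Wada
property in the family~(\ref{eq:family}) for $\beta<0.625$, and the maximum of the basin
entropy near $\beta=0.2$, still rest on numerical evidence.

\end{document}
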